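# Zero-range limit of local pair potentials for any number of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in three dimensions with a zero-range pair interaction whose scattering length $a(E)$ is a causal function of the energy that vanishes as $E\to-\infty$. We prove that the system is stable for every $N$ if and only if $\kappa\,a(-\kappa^2)\to0$ as $\kappa\to\infty$. If $\limsup\kappa|a(-\kappa^2)|$ is small but positive, the largest stable $N$ is of the order of its inverse. Next, for each $a(E)$ we construct one sequence of local radial pair potentials, of vanishing range, whose $N$-body Green's functions converge to the zero-range ones for every stable $N$. No three-body force is used.

---

A pseudo-potential is trusted because it is expected to be the limit of true interatomic potentials. Olshanii and Pricoupenko [1] stated that the Green's function of $N$ atoms with square-well interactions tends to that of the Fermi-Huang pseudo-potential when the range shrinks at fixed scattering length. For bosons this cannot hold as stated. Already for $N=3$ the contact conditions do not define a self-adjoint operator, and all self-adjoint extensions are unbounded from below [2].

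The limit has since been established for all $N$ in two dimensions [3], and equal-mass fermions are known to be stable [4]. For bosons in three dimensions, the collapse can be removed by many-body repulsion. The resulting Hamiltonian was derived from nonlocal potentials for $N=3$ [5] and constructed directly for all $N$ [6]. Another remedy is to give each pair internal states [7], so that $a$ depends on the energy. The three-body stability of such models was classified in [8]. The one-level case describes a narrow resonance [9], and finite-range versions have been studied for three bosons and in one dimension [10]. We know of no derivation of these models from local pair potentials for all $N$, and of no stability criterion for general $N$. This Letter gives both.

First, we define the $N$-body Hamiltonian for a general $a(E)$. Second, we build pair potentials that reproduce $a(E)$ behind an inverse-square barrier, and show that the barrier suppresses triple collisions. Finally, we prove that bosons collapse when our stability condition fails by more than a constant factor.

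We set $\hbar$ and the atomic mass to one. The interaction is specified by a nonzero positive measure $\nu$ with $\lambda_0=\min\operatorname{supp}\nu>-\infty$ and $\int d\nu/(1+|\lambda|)<\infty$:
$$
a(E)=-W(E),\qquad W(E)=\int\frac{d\nu(\lambda)}{\lambda-E},\qquad w(\kappa)=\kappa\,W(-\kappa^2).\tag{1}
$$
Throughout, $\kappa>0$ and $\kappa^2\ge-2\lambda_0$.

A pair is either two atoms with relative wave function $\psi$, or a point molecule with amplitude $m\in\mathcal K=L^2(\nu)$. Let $u(r)$ be $\sqrt{4\pi}\,r$ times the spherical mean of $\psi$, and let $\psi_\perp$ be $\psi$ minus that mean. The pair Hamiltonian $h$ on $\mathfrak h=L^2(\mathbb R^3)\oplus\mathcal K$ is defined by the closed form
$$
q[\psi,m]=\int|D\psi|^2d^3r+\int\lambda|m|^2d\nu,\qquad D=r^{-1}\nabla r,\qquad u(0)=\int m\,d\nu .\tag{2}
$$
The first integral equals $\int_0^\infty|u'|^2+\int|\nabla\psi_\perp|^2$. The domain consists of the vectors of finite energy that obey the constraint. The operator $h$ acts as $-\Delta$ off the origin and sends $m$ to $\lambda m-u'(0)$. Eliminating $m$ at energy $E$ gives
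$$
\partial_r\ln u\,\big|_{r=0}=-1/a(E).\tag{3}
$$
This is the contact condition of the $\Lambda$-potentials of [1], with $a(E)$ in place of $a$.

The class (1) is the natural one. By Wigner's causality theorem [11], $-a(E)$ is a Herglotz function in any zero-range limit. If it is regular near $E=-\infty$ and vanishes there, it has the form (1). If it does not vanish there, the model without its molecules is the Fermi-Huang model, which collapses for three bosons [2].

Now consider $N\ge3$ atoms. A pair $\sigma=\{i,j\}$ has relative coordinate $\vec r_\sigma$ and center $X_\sigma$. A *matching* $M$ is a set of disjoint pairs, and $\Pi_M=\{r_\sigma=0,\ \sigma\in M\}$. The Hilbert space is
$$
\mathcal H=\bigoplus_M L^2(\Pi_M)\otimes\mathcal K^{\otimes M}.
$$
The term $M=\emptyset$ is the atomic space $L^2(\mathbb R^{3N})$. A function on $\mathbb R^{3N}$ acts on $\mathcal H$ by restriction to each $\Pi_M$, and supports are understood in this sense. For a triple $\gamma$, put $\rho_\gamma^2=\sum_{\sigma\subset\gamma}r_\sigma^2$, and let $\rho=\min_\gamma\rho_\gamma$.

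In the open set $O_M=\{r_\tau\ne0\text{ for all }\tau\notin M\}$ only the pairs of $M$ can collide. There the Hamiltonian is
$$
H_M=-\tfrac14\sum_{\sigma\in M}\Delta_{X_\sigma}-\tfrac12\sum_{k\text{ unmatched}}\Delta_k+\sum_{\sigma\in M}h_\sigma
$$
on $L^2(\Pi_M)\otimes\mathfrak h^{\otimes M}\subset\mathcal H$, with form $Q_M$. The sets $O_M$ cover $\{\rho>0\}$. The forms $Q_M$ are local and agree on the overlaps $O_M\cap O_{M'}=O_{M\cap M'}$. A partition of unity therefore glues them into one form $Q$. Its domain $\mathcal D$ is spanned by the vectors in the form domains of the $Q_M$ that have compact support in the corresponding $O_M$. Bounded Lipschitz multipliers preserve $\mathcal D$, and the Leibniz rule gives, for smooth real $\chi$,
$$
Q[\chi\Psi]\le\operatorname{Re}Q(\chi^2\Psi,\Psi)+\tfrac12\big\||\nabla\chi|\Psi\big\|^2 .\tag{4}
$$

Let $\mathcal C$ be the set of compactly supported vectors in the domain of $h$ with $u$ linear and $\psi_\perp$ zero near the origin. It is a core for $h$. Hence the products $\zeta\otimes\bigotimes_{\sigma\in M}\varphi_\sigma$, with $\zeta\in C_c^\infty(\Pi_M)$ and $\varphi_\sigma\in\mathcal C$, span a core $\mathcal C_M$ for $H_M$. Let $\mathcal D_0$ be spanned by those products, for all $M$, that are supported in $O_M$. A partition of unity and product cutoffs show that $\mathcal D_0$ is dense in $\mathcal D$ in the local form norms. On $\mathcal D_0$, $Q$ is the form of a symmetric operator $H^0$.

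Let $E_N$ be the infimum of $Q$ over normalized permutation-symmetric vectors. If $E_N>-\infty$, we call the system *stable* and let $H$ be the Friedrichs extension of $H^0$ on symmetric vectors.

Constants $c,C$ are positive and absolute unless they carry the subscript $N$. We prove two results.

*STATEMENT 1.— There are constants $c,C$ such that, for every $\nu$ and every $N\ge3$:*

*(i) if $Nw(\kappa)\le c$ for all $\kappa\ge\kappa_0$, then $E_N\ge-N\kappa_0^2/2$;*

*(ii) if $N\min\{1,w(\kappa)\}\ge C$, then $E_N\le-cN\kappa^2$.*

*Thus, with $w_\infty=\limsup_{\kappa\to\infty}w(\kappa)$, the system is stable if $Nw_\infty<c$ and collapses if $N\min\{1,w_\infty\}>C$. It is stable for all $N$ if and only if $w_\infty=0$.*

*STATEMENT 2.— For every $\nu$ there are bounded radial potentials $V_n$, independent of $N$ and of ranges $R_n\to0$, with the following property. Let*
$$
H_n=-\tfrac12\sum_i\Delta_i+\sum_\sigma V_n(r_\sigma).
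$$
*For each stable $N$, all symmetric $\psi,\psi'\in L^2(\mathbb R^{3N})$ and all non-real $E$,*
$$
\lim_{n\to\infty}\langle\psi',(E-H_n)^{-1}\psi\rangle=\langle\psi',(E-H)^{-1}\psi\rangle .\tag{5}
$$
*More strongly, there are uniformly bounded maps $J_n:\mathcal H\to L^2(\mathbb R^{3N})$, equal to the identity on the atomic space, such that for every symmetric $F\in\mathcal H$ and every bounded continuous $f$,*
$$
\|J_nF\|\to\|F\|,\qquad\|f(H_n)J_nF-J_nf(H)F\|\to0 .\tag{6}
$$

The maps $J_n$ replace each point molecule by a tightly bound pair. Equation (6) is strong resolvent convergence on varying spaces, as in [12], and it includes the time evolution.

We begin with a measure $\nu$ supported on $K$ points. For small $\varepsilon$, put
$$
b=|\ln\varepsilon|,\qquad\ell=\varepsilon b,\qquad R=(\varepsilon/b)^{1/2}.
$$
The symbols $O(\cdot)$ and $o(1)$ refer to $\varepsilon\to0$ with all other data fixed.

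*LEMMA 1.— There are radial potentials $V_\varepsilon$ and isometries $I_\varepsilon:\mathcal K\to L^2(r<\varepsilon)$ with the following properties.*

*(a) $V_\varepsilon=0$ for $r>R$, $V_\varepsilon=2/r^2$ for $\varepsilon<r<R$, and $\sup|V_\varepsilon|=O(b^4/\varepsilon^2)$.*

*(b) Put $j_\varepsilon(\psi,m)=\psi+I_\varepsilon m$. For each $\varphi=(\psi,m)\in\mathcal C$ there are $\varphi_\varepsilon\in H^2(\mathbb R^3)$, equal to $\psi$ outside any prescribed ball about the origin, with $\varphi_\varepsilon-j_\varepsilon\varphi\to0$ and $(-\Delta+V_\varepsilon)\varphi_\varepsilon-j_\varepsilon h\varphi\to0$.*

*(c) There is an absolute constant $C_0$ such that, if $0<\eta\le1/(2C_0)$ and $w(\kappa)\le\eta^{3/2}/C_0$ for $\kappa\ge\kappa_0$, then for small $\varepsilon$, all $L\ge\ell/2$ and all $\psi\in H^1(r<L)$,*
$$
\begin{aligned}
\int_{r<L}\big(|\nabla\psi|^2+(V_\varepsilon+\kappa_0^2)|\psi|^2\big)\ge{}&\int_{L/4<r<L}\big(\tfrac12|\nabla\psi|^2+V_\varepsilon|\psi|^2\big)\\
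&+\frac{\eta}{L^2}\int_{r<L}\big(1-C_01_{r<\varepsilon}-C_01_{r>L/2}\big)|\psi|^2 .
\end{aligned}\tag{7}
$$

*Proof.* In the basis of orthonormal polynomials of $\nu$, with suitable signs, $\lambda-\lambda_0$ is a Jacobi matrix with negative off-diagonal entries. It has a null vector with positive entries. Dividing the coordinates by this vector, suitably normalized, identifies $m$ with $(y_1,\dots,y_K)$ so that
$$
\|m\|^2=\sum_kp_k|y_k|^2,\qquad\int(\lambda-\lambda_0)|m|^2d\nu=\sum_{k<K}\frac{|y_k-y_{k+1}|^2}{l_k},\qquad\int m\,d\nu=y_1,\tag{8}
$$
with $p_k,l_k>0$. This is Stieltjes's string of beads [13]. We build it from concentric shells, by choosing a positive function $U(r)$.

Let $U=1$ for $r\ge R$, and
$$
U=\frac{2R}{3r}+\frac{r^2}{3R^2}\qquad\text{for }\varepsilon\le r\le R .
$$
Divide $(0,\varepsilon)$ into $2K-1$ intervals of equal length $\varepsilon'$, named $A_1,B_1,A_2,\dots,B_{K-1},A_K$ from the outside inward. Set $U^2=p_k/\varepsilon'$ on $A_k$ and $U^2=\varepsilon'/l_k$ on $B_k$, except in a layer of width $\varepsilon/b$ at each endpoint. In the layer at the origin, $U$ is a quarter period of a sine. In the other layers, $\ln U$ is the cubic that makes $U$ continuously differentiable. Define
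$$
V_\varepsilon=U''/U+\lambda_01_{r<\varepsilon}.
$$

Across a layer $\ln U$ changes by $O(b)$, which gives (a). The layers contribute $O(1/b)$ to $\int U^2$. The interior layers contribute $O(1/b)$ to $\int U^{-2}$, and the layer at $\varepsilon$ contributes $O(\varepsilon^2)$. For $r\ge\varepsilon$,
$$
U\le\max(1,R/r),\qquad0\le-U'\le U/r,\qquad\int_\varepsilon^LU^2\le L+1/b .\tag{9}
$$
Let $I_\varepsilon m$ be the $s$-wave with $u=(p_k/\varepsilon')^{1/2}y_k$ on $A_k$ and $u=0$ elsewhere.

For (b), leave $\psi_\perp$ unchanged, since $V_\varepsilon\psi_\perp=0$ for small $\varepsilon$. Let $v_k$ be the coordinates of $(\lambda-\lambda_0)m-u'(0)$. By (8),
$$
\sum_{j>k}p_jv_j=\frac{y_{k+1}-y_k}{l_k},\qquad\sum_jp_jv_j=-u'(0).
$$
Put $v=v_k$ on $A_k$ and $v=0$ elsewhere. Define $Y$ by $U^2Y'=-\int_0^rU^2v$ and $Y(\varepsilon)=y_1$. Then $Y$ is uniformly bounded on $(0,R)$, and $Y\to y_k$ on $A_k$ outside the layers.

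The function $UY$ is mapped by $-\partial_r^2+V_\varepsilon$ to $U(v+\lambda_0Y)1_{r<\varepsilon}$. Its norm on $(\varepsilon,R)$ tends to zero by (9). For $r>R$ it is linear, with coefficients tending to $u(0)$ and $u'(0)$. Joining it to $u$ by a fixed cutoff, in the region where $u$ is linear, proves (b).

For (c), we drop the angular gradient in $r<L/4$ and work on each ray. Write $r\psi=u=Uy$ there. Integration by parts gives, for $L>\varepsilon$,
$$
\int_0^L\!\big(|u'-u/r|^2+V_\varepsilon|u|^2\big)=\int_0^L\!U^2|y'|^2+\lambda_0\!\int_0^\varepsilon\!|u|^2-g|y(L)|^2,\tag{10}
$$
where $g=U(L)^2/L-U(L)U'(L)\le2U(L)^2/L$.

Let $L\ge\ell/8$ and $s=\kappa_0^2+\eta/L^2$. We claim that, for small $\varepsilon$ and uniformly in $L$,
$$
|y(\varepsilon)|^2\le2W(-s)\int_0^\varepsilon\big(U^2|y'|^2+(\lambda_0+s)|u|^2\big).\tag{11}
$$
Indeed, let $y_k$ be the mean of $y$ over $A_k$ outside the layers. By the Schwarz inequality, the two sums in (8) are at most $1+o(1)$ times $\int_0^\varepsilon|u|^2$ and $\int_0^\varepsilon U^2|y'|^2$, respectively. Also $|y(\varepsilon)-y_1|^2\le O(\varepsilon^2)\int_0^\varepsilon U^2|y'|^2$. Now use $|y_1|^2\le W(-s)\int(\lambda+s)|m|^2d\nu$. The error is negligible, because $1/W(-s)=O(s)=O(\ell^{-2})$ and $\varepsilon/\ell\to0$.

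Put $S(r)=\int_\varepsilon^rU^{-2}$ and $\mathcal E=\int_\varepsilon^LU^2|y'|^2$. The function $US$ vanishes at $\varepsilon$ and is convex, since $V_\varepsilon\ge0$ beyond $\varepsilon$. Hence $(US)'\ge US/L$ at $L$, which says that $gS(L)\le1$. Moreover $U^2S\le r$, because $U$ decreases. The Schwarz inequality then gives
$$
\begin{aligned}
(1-2\eta)\,g|y(L)|^2&\le(1-\eta)\mathcal E+2g|y(\varepsilon)|^2/\eta,\\
\int_\varepsilon^L|u|^2&\le2(L+1/b)|y(\varepsilon)|^2+L^2\mathcal E .
\end{aligned}
$$
Inserting these bounds and (11) into (10), we obtain
$$
\int_0^L\!\big(|u'-u/r|^2+(V_\varepsilon+\kappa_0^2)|u|^2\big)\ge\frac{\eta}{L^2}\Big(\int_\varepsilon^L\!|u|^2-\int_0^\varepsilon\!|u|^2-4L|u(L)|^2\Big),\tag{12}
$$
provided that
$$
2W(-s)\big[2g/\eta+2\eta(L+1/b)/L^2\big]\le1 .
$$
By (9), the bracket is at most $(6/\eta)(L^{-1}+b^{-1}L^{-2})$. We have both $W(-s)\le\eta L/C_0$ and $W(-s)\le2\nu(\mathbb R)L^2/\eta$. So the proviso holds for $C_0\ge24$ and small $\varepsilon$.

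Finally, apply (12) with radius $L/4$. Add $\eta/L^2$ times the Poincaré inequality
$$
\int_{L/4}^L|u|^2+16L|u(L/4)|^2\le C\Big(L^2\int_{L/4}^L|u'-u/r|^2+\int_{L/2}^L|u|^2\Big)
$$
and integrate over directions. This gives (7). ∎

Let $H_\varepsilon$ be the $N$-body operator with pair potential $V_\varepsilon$. It may have deeply bound clusters, so we first study
$$
\tilde H_\varepsilon=H_\varepsilon+b^5\varepsilon^{-2}1_{\rho<3\ell}.
$$
The added term is only a tool and will be removed.

*LEMMA 2.— There is an absolute constant $c_0$ such that, if $Nw(\kappa)\le c_0$ for $\kappa\ge\kappa_0$, then for small $\varepsilon$*
$$
\tilde H_\varepsilon+\frac{N\kappa_0^2}{2}\ge\frac{c_N+8\cdot1_{\rho<R}}{\max(\rho,\ell)^2}.\tag{13}
$$

*Proof.* We use a nearest-neighbor decomposition in the spirit of Dyson [14]. Let $d_\sigma$ be the distance from $X_\sigma$ to the nearest atom outside $\sigma$. It does not depend on $\vec r_\sigma$. Inside $\{d_\sigma>\ell\}$, define
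$$
\Omega_\sigma=\{r_\sigma<d_\sigma/2\},\qquad\Omega'_\sigma=\{r_\sigma<d_\sigma/8\},\qquad\Omega''_\sigma=\{d_\sigma/4<r_\sigma<d_\sigma/2\}.
$$
If $\sigma$ and $\tau$ share an atom, then $d_\sigma\le r_\tau+r_\sigma/2$. So $\Omega_\sigma$ and $\Omega_\tau$ are disjoint, and the pairs with $x\in\Omega_\sigma$ form a matching.

Take $\eta=c_1N^{-2/3}$, with $c_1$ to be fixed, and $c_0=c_1^{3/2}/C_0$. Apply (7) in each $\vec r_\sigma$ with $L=d_\sigma/2$, and sum:
$$
\begin{aligned}
\langle\psi,(H_\varepsilon+\tfrac12N\kappa_0^2)\psi\rangle\ge{}&\tfrac12\int\mathcal T+\sum_\sigma\int_{x\notin\Omega'_\sigma}V_\varepsilon(r_\sigma)|\psi|^2\\
&+4\eta\sum_\sigma\int_{\Omega_\sigma}\frac{1-C_01_{r_\sigma<\varepsilon}-C_01_{\Omega''_\sigma}}{d_\sigma^2}|\psi|^2 .
\end{aligned}\tag{14}
$$
Here
$$
\mathcal T=\tfrac12\sum_{i\text{ free}}|\nabla_i\psi|^2+\tfrac14\sum_\sigma1_{\Omega'_\sigma}|\nabla_{X_\sigma}\psi|^2,
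$$
and atom $i$ is *free* if $x\notin\Omega'_\sigma$ for all $\sigma\ni i$.

Let $d$ be the distance to a set of at most $N$ points in $\mathbb R^3$. Since $\{d<t\}$ has volume at most $4\pi Nt^3/3$, the symmetric decreasing rearrangement of $d^{-2}$ is at most $N^{2/3}|x|^{-2}$. The rearrangement inequalities [15] and Hardy's inequality give
$$
\int|f|^2/d^2\le4N^{2/3}\int|\nabla f|^2 .\tag{15}
$$
Apply this in $X_\sigma$ to $\psi$ times a cutoff that rises from 0 to 1 on $\ell<d_\sigma<2\ell$. We have $\rho^2\le\frac32r_\sigma^2+2d_\sigma^2$, and therefore
$$
\int_{\Omega_\sigma,\ r_\sigma<\varepsilon}\frac{|\psi|^2}{d_\sigma^2}\le8N^{2/3}\int_{\Omega'_\sigma}|\nabla_{X_\sigma}\psi|^2+\frac{C_N}{\ell^2}\int_{\rho<3\ell}|\psi|^2 .\tag{16}
$$

Next fix all atoms but $i$. For $j\ne i$, let $\delta_j=\min_{k\ne i,j}r_{jk}$, so that $|d_{ij}-\delta_j|\le r_{ij}/2$. Let $\Gamma_i$ be the set where $r_{ij}>\delta_j/6$ for all $j\neq i$, and let $t_i=\min_jr_{ij}$. On $\Gamma_i$, atom $i$ is free. The balls of radii $\delta_j/2$ about the $x_j$ are disjoint. So $\psi$ extends from $\Gamma_i$ into the removed balls with its Dirichlet integral enlarged by at most an absolute factor. Then (15) gives
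$$
\int_{\Gamma_i}|\psi|^2/t_i^2\le CN^{2/3}\int_{\Gamma_i}|\nabla_i\psi|^2 .\tag{17}
$$
On $\Omega''_{ij}$ we have $r_{ij}>2\delta_j/9$. For any other atom $k$ we have $r_{ik}>\frac32r_{ij}$, hence $\delta_k<2r_{ik}$. Thus $\Omega''_{ij}\subset\Gamma_i$, and there $t_i<d_{ij}$. It follows that
$$
\sum_\sigma1_{\Omega''_\sigma}d_\sigma^{-2}\le\sum_i1_{\Gamma_i}t_i^{-2}.
$$

By (16) and (17), for a small absolute $c_1$ the term $\frac12\int\mathcal T$ absorbs the negative terms in the second line of (14). Up to an error $C_N\ell^{-2}1_{\rho<3\ell}$, we are left with the potential
$$
\sum_\sigma1_{x\notin\Omega'_\sigma}V_\varepsilon(r_\sigma)+4\eta\Big(\sum_\sigma\frac{1_{\Omega_\sigma}}{d_\sigma^2}+\sum_i\frac{1_{\Gamma_i}}{t_i^2}\Big).\tag{18}
$$
Where $\rho<3\ell$, all negative terms and the right side of (13) are $O(b^4/\varepsilon^2)$. The term added in $\tilde H_\varepsilon$ dominates them.

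Now let $\rho\ge3\ell$, and let $i$ belong to a triple $\gamma$ with $\rho_\gamma=\rho$. If $x\in\Gamma_i$, then $t_i\le\rho$. Otherwise $d_{ij}\ge5r_{ij}$ for some $j$. In that case $\rho/\sqrt3\le d_{ij}\le\rho+r_{ij}/2$, so $x\in\Omega_{ij}$ and $d_{ij}\le2\rho$. In both cases the second part of (18) is at least $\eta/\rho^2$.

For $\rho\ge3\ell$, the condition $r_\sigma\le\varepsilon$ implies $x\in\Omega'_\sigma$. So every term in the first sum of (18) is nonnegative. If also $\rho<R$, at least two pairs $\sigma,\tau\subset\gamma$ occur in that sum. They contribute $2/r_\sigma^2+2/r_\tau^2\ge8/\rho^2$. ∎

*Proof of Statement 2 and Statement 1(i).* We first take $\nu$ finitely supported and impose no permutation symmetry. Then $w(\kappa)\to0$, so Lemma 2 applies for each $N$ with some $\kappa_0$. Put $\mu=N\kappa_0^2/2+1$ and $z=-\mu\pm i$.

Define $J_\varepsilon\Psi=\sum_M(1\otimes I_\varepsilon^{\otimes M})\Psi_M$. Each summand is isometric. Different summands are asymptotically orthogonal: if $\sigma\in M\setminus M'$, the $M$ summand lives in $r_\sigma\le\varepsilon$, where the norm of the $M'$ summand tends to zero. Hence $J_\varepsilon$ asymptotically preserves inner products. Also, $\chi J_\varepsilon-J_\varepsilon\chi\to0$ strongly for bounded continuous $\chi$.

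Let $H_{M,\varepsilon}$ be $H_\varepsilon$ with only the potentials of $M$ retained. Letting $L\to\infty$ in (7) shows that $H_{M,\varepsilon}+\mu\ge1$. By Lemma 1(b), every $\Phi\in\mathcal C_M$ has approximants with
$$
\Phi_\varepsilon-J_\varepsilon\Phi\to0,\qquad H_{M,\varepsilon}\Phi_\varepsilon-J_\varepsilon H_M\Phi\to0 .\tag{19}
$$
For products supported in $O_M$, the $\Phi_\varepsilon$ stay in a compact subset of $O_M$. There $\tilde H_\varepsilon=H_{M,\varepsilon}$ for small $\varepsilon$. So (19) also holds for $\Phi\in\mathcal D_0$, with $\tilde H_\varepsilon$ and $H^0$ in place of $H_{M,\varepsilon}$ and $H_M$. Lemma 2 then gives $Q\ge-N\kappa_0^2/2$.

Let $F\in\mathcal H$ and $\psi_\varepsilon=(\tilde H_\varepsilon-z)^{-1}J_\varepsilon F$. Let $\Psi$ be a weak limit point of $J_\varepsilon^*\psi_\varepsilon$. It has three properties.

* By (13), $\|\psi_\varepsilon/\max(\rho,\ell)\|$ is bounded. Hence $\|\Psi/\rho\|<\infty$.
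* By (19), $\langle(H^0-\bar z)\Phi,\Psi\rangle=\langle\Phi,F\rangle$ for all $\Phi\in\mathcal D_0$.
* For real $\theta\in C_c^\infty(O_M)$, the vector $\theta\Psi$ is in the form domain of $Q_M$.

To see the third, note that the localization formula for $\tilde H_\varepsilon$, the analogue of (4), bounds the $H_{M,\varepsilon}$-energy of $\theta\psi_\varepsilon$ uniformly. The Schwarz inequality and (19) then bound $|\langle(H_M+\mu)\Phi,\theta\Psi\rangle|$ by a constant times $(Q_M+\mu)[\Phi]^{1/2}$, for all $\Phi$ in the core $\mathcal C_M$.

Choose a smooth cutoff $\chi$ of compact support, equal to 1 near 0, and set
$$
\chi_\delta=\chi(\delta|x|)\prod_\gamma\big(1-\chi(\rho_\gamma/\delta)\big),\qquad|\nabla\chi_\delta|\le C_N(1+1/\rho).\tag{20}
$$
Then $\chi_\delta\Psi\in\mathcal D$. By density, the equation for $\Psi$ extends in form sense to test vectors in $\mathcal D$. So (4) gives
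$$
(Q+\mu)[\chi_\delta\Psi]\le\operatorname{Re}\langle\chi_\delta^2\Psi,F\rangle+\tfrac12\big\||\nabla\chi_\delta|\Psi\big\|^2,
$$
which is bounded as $\delta\to0$. Thus $\Psi$ lies in the Friedrichs form domain, and $\Psi=(H-z)^{-1}F$. Moreover,
$$
\|\psi_\varepsilon\|^2=\frac{\operatorname{Im}\langle J_\varepsilon F,\psi_\varepsilon\rangle}{\operatorname{Im}z}\to\|\Psi\|^2 ,
$$
so $\psi_\varepsilon-J_\varepsilon\Psi\to0$.

We now remove the added term by an Agmon estimate [16]. By density we may assume that $F$ has compact support in $\{\rho>0\}$. Put
$$
G=\max\{1,\ R/\max(\rho,\ell)\}^{9/4}.
$$
For small $\varepsilon$, $G=1$ on the support of $J_\varepsilon F$. Since $|\nabla\rho|^2=3$,
$$
\tfrac12|\nabla G|^2\le\tfrac{243}{32}\,G^2\rho^{-2}1_{\ell<\rho<R},\qquad\tfrac{243}{32}<8 .
$$
The localization formula with multiplier $G$, together with (13), gives
$$
c_N\|G\psi_\varepsilon/\max(\rho,\ell)\|^2\le\operatorname{Re}\langle\psi_\varepsilon,J_\varepsilon F\rangle=O(1).
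$$
Therefore
$$
\|(\tilde H_\varepsilon-H_\varepsilon)\psi_\varepsilon\|=O\big(b^5\varepsilon^{-2}\,\ell\,(\ell/R)^{9/4}\big)=O(\varepsilon^{1/8}b^{10})\to0 .\tag{21}
$$
Since $H_\varepsilon$ is self-adjoint, $\|(H_\varepsilon-z)^{-1}\|\le1$. No lower bound on $H_\varepsilon$ is needed. We conclude that
$$
(H_\varepsilon-z)^{-1}J_\varepsilon-J_\varepsilon(H-z)^{-1}\to0\quad\text{strongly}.
$$
The Stone-Weierstrass theorem extends this to all continuous $f$ vanishing at infinity. The vectors $f(H)F$ with such $f$ are dense, so it extends to bounded continuous $f$.

For general $\nu$, let $\mathcal K_n\subset\mathcal K$ consist of the step functions on dyadic cells of length $2^{-n}$ covering $[\lambda_0,\lambda_0+n)$. Let $P_n$ project onto the corresponding subspace of $\mathcal H$. The restriction of $Q$ to this subspace is the form of a finitely supported measure $\nu_n$, obtained by moving the mass of each cell to its barycenter. By Jensen's inequality, $W_n(-\kappa^2)\le W(-\kappa^2)$.

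The restricted form domains increase, and their union is dense in $\mathcal D$ in the local form norms. For one pair this follows by approximating $m$ and correcting $u(0)$ with a fixed smooth function. Products and cutoffs then give the general case. The bound $Q\ge-N\kappa_0^2/2$ for the $\nu_n$ thus passes to $\nu$. This proves Statement 1(i).

Finally, suppose only that $E_N>-\infty$, and restrict to symmetric vectors. All our maps commute with permutations. Let $H^{(n)}$ be the zero-range Hamiltonian of $\nu_n$, and take $\mu>-E_N$. Then $(H^{(n)}+\mu)^{-1}P_nF$ is the orthogonal projection of $(H+\mu)^{-1}F$, in the inner product $Q+\mu$, onto the $n$th closed form domain. It therefore converges to $(H+\mu)^{-1}F$. By the functional calculus, the resolvents converge at $\pm i$ as well.

List a countable dense set of vectors $F$ for each stable $N$, in one sequence. Choose $\varepsilon_n<1/n$ so that, for the measure $\nu_n$ and the first $n$ vectors $P_nF$, the errors in the norms and in the resolvents at $\pm i$ are below $1/n$. Then $V_n=V_{\varepsilon_n}$ and $J_n=J_{\varepsilon_n}P_n$ satisfy (6), and (5) follows. *Q.E.D.*

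It remains to prove the collapse. The trial state must allow a fixed fraction of the atoms to form molecules.

*Proof of Statement 1(ii).* With small absolute constants $c_2$ and $\omega$, define lengths $\alpha$ and $L$ by
$$
\alpha=c_2\min\{1,w(\kappa)\}/\kappa,\qquad N\alpha/\kappa^2=\omega L^3 .
$$
Then $N\alpha^3\le\omega L^3$. Put $m=[(\lambda+\kappa^2)W(-\kappa^2)]^{-1}$ and
$$
\xi=\big((\alpha/r-1)_+,\ \sqrt{4\pi}\,\alpha m\big).
$$
This vector obeys the constraint in (2). Its molecular energy is at most $4\pi c_2\alpha$, and $\|\xi\|^2\le C\alpha/\kappa^2$.

Let $\theta_\sigma$ be a function of $d_\sigma$ that rises linearly from 0 to 1 on $2\alpha<d_\sigma<3\alpha$. Call $\sigma$ *active* if $r_\sigma<\alpha$ and $d_\sigma>2\alpha$. Active pairs are disjoint. Let $0\le\phi\le1$ be a smooth function equal to 1 for $|x|\le2L$ and to 0 for $|x|\ge3L$, with $|\nabla\phi|\le C/L$. For $n\le N$ atoms, define the symmetric vector
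$$
\Psi_n=\prod_i\phi(x_i)\prod_\sigma(1+\theta_\sigma\xi_\sigma),\qquad Z_n=\|\Psi_n\|^2 .
$$
Its $M$ component takes the molecular part of $\xi_\sigma$ for $\sigma\in M$, and the atomic part of every other factor.

We use two facts. Deleting atoms can only increase the remaining factors. Inserting atoms farther than $5\alpha$ from all the others leaves those factors unchanged, and excludes a volume of at most $C\omega L^3$. The second fact gives $Z_n\ge cL^3Z_{n-1}$. The first, applied according to whether the last atom is in an active pair, gives $Z_n\le CL^3Z_{n-1}+C\omega L^6Z_{n-2}$. Hence
$$
cL^3\le Z_n/Z_{n-1}\le CL^3 .\tag{22}
$$

Integration by parts gives
$$
\int_{r>\alpha}|D\psi|^2=\int_{r>\alpha}|\nabla\psi|^2-\alpha^{-1}\int_{r=\alpha}|\psi|^2 .
$$
So the energy of $\Psi_N$ has three parts: the kinetic energy with $\nabla_{r_\sigma}$ replaced by $D_\sigma$ for active pairs, the molecular energies, and the surface terms
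$$
-\alpha^{-1}\sum_\sigma\int_{r_\sigma=\alpha,\ d_\sigma>2\alpha}|\Psi_N|^2 .
$$
This expression is the limit of $Q[\chi_\delta\Psi_N]$, with $\chi_\delta$ as in (20). Indeed, no atom of a triple with $\rho_\gamma<\alpha$ is in an active pair, so $\|\Psi_N/\rho\|<\infty$ and dominated convergence applies.

Put $B=N^2\alpha L^3Z_{N-2}$. The two facts above bound the contributions as follows.

* The surface terms are at most $-cB$. Keep only the configurations with $|X_\sigma|<L$ and $d_\sigma>6\alpha$.
* The molecular energies are at most $Cc_2B$.
* Derivatives of the $\phi$'s contribute at most $CNL^{-2}Z_N$, by the argument for (22).
* Acting on its own factor, $D_\sigma$ gives $(1-\theta_\sigma)\vec r_\sigma/r_\sigma^2$, which vanishes unless $d_\sigma<3\alpha$. These terms contribute at most $CN^2\alpha\cdot N\alpha^3Z_{N-2}\le C\omega B$.
* The gradient of $\theta_\sigma$ is at most $C/\alpha$ and vanishes unless $d_\sigma<3\alpha$. It involves only $\sigma$ and its nearest atom. Centers of active pairs are more than $\alpha$ apart, so each atom occurs in a bounded number of such terms. They contribute at most $CN^2\alpha^{-2}\|\xi\|^2N\alpha^3Z_{N-2}\le C\omega B$.

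Cross terms between the last three kinds cost at most a factor of three. Fix $c_2$ and $\omega$ so small that the surface terms dominate the other multiples of $B$. By (22),
$$
E_N\le-c\,\frac{N^2\alpha}{L^3}+C\frac N{L^2}=N\kappa^2\Big[-c\,\omega+C\Big(\frac{\omega}{N\alpha\kappa}\Big)^{2/3}\Big].
$$
Since $\alpha\kappa=c_2\min\{1,w(\kappa)\}$, the bracket is at most $-c\omega/2$ once $N\min\{1,w(\kappa)\}$ exceeds an absolute constant. *Q.E.D.*

As an application, take a single level, $\nu=\delta_{\lambda_0}/R_*$. Then $1/a(E)=1/a(0)+R_*E$ and $w_\infty=0$. So the limit sought in [1] exists for every $N$, with suitable local potentials, once an arbitrarily small negative effective range $-2R_*$ is retained.

Continuous measures give other behavior. If $a(-\kappa^2)=-\kappa^{-1-\beta}$ with $0<\beta<1$, every $N$ is stable, and for large $N$ the energy $E_N$ lies between two negative multiples of $N^{1+2/\beta}$. In the scale-invariant case $a(-\kappa^2)=-w_\infty/\kappa$ with small $w_\infty$, the limit exists for $N<c/w_\infty$, and the zero-range system collapses for $N>C/w_\infty$.

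We conclude with the limits of these results. They do not give a limit for square wells at constant $a$, where the collapse of [2] applies. Our potentials need their barrier for the estimate (21). The convergence (6) is strong, and we claim neither norm convergence nor a rate. Statement 1 locates the critical boson number only up to an absolute factor, although Statement 2 holds for every stable $N$.

**References**

[1] M. Olshanii and L. Pricoupenko, Phys. Rev. Lett. **88**, 010402 (2002).

[2] L. H. Thomas, Phys. Rev. **47**, 903 (1935); R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP **14**, 1315 (1962).

[3] M. Griesemer and M. Hofacker, arXiv:2103.06834.

[4] Y. Goto, arXiv:2612.22150.

[5] G. Basti, C. Cacciapuoti, D. Finco, and A. Teta, arXiv:2107.07188.

[6] D. Ferretti and A. Teta, arXiv:2403.12594.

[7] L. E. Thomas, Phys. Rev. D **30**, 1233 (1984); B. S. Pavlov, Math. USSR-Sb. **64**, 161 (1989). The pair model (2) is of the type introduced in these works.

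[8] K. A. Makarov, St. Petersburg Math. J. **4**, 967 (1993); K. A. Makarov, V. V. Melezhik, and A. K. Motovilov, Theor. Math. Phys. **102**, 188 (1995); K. A. Makarov and V. V. Melezhik, Theor. Math. Phys. **107**, 755 (1996).

[9] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[10] Y. Wang, J. P. D'Incao, and B. D. Esry, Phys. Rev. A **83**, 042710 (2011); E. Granet, arXiv:2205.10924.

[11] E. P. Wigner, Ann. of Math. **53**, 36 (1951); Phys. Rev. **98**, 145 (1955).

[12] K. Kuwae and T. Shioya, Comm. Anal. Geom. **11**, 599 (2003).

[13] I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) **103**, 19 (1974).

[14] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[15] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001). We use $\int fg\le\int f^*g^*$ for nonnegative $f,g$, and $\|\nabla f^*\|_2\le\|\nabla f\|_2$.

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
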